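# Inheritance of hydrodynamic reductions and absence of resonances in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferapontov and Moro conjectured that an integrable soliton system in $2+1$ dimensions inherits all hydrodynamic reductions of its dispersionless limit. We prove this, together with a converse, for arbitrary systems that are even in the dispersion parameter and whose long waves are of KdV type. Integrability is understood as the vanishing of resonant multi-wave amplitudes. This holds if the system has multi-soliton solutions of Hirota type or, when the dispersion curve is irreducible, a single higher symmetry. The deformations exist to all orders and for any number of components. If the dispersion curve has no multiple components, the inheritance of one-component reductions already implies integrability, and hence the inheritance of multi-component reductions.

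## 1 Introduction

The Kadomtsev–Petviashvili (KP) equation,
$$u_t-uu_x-\tfrac{\epsilon^2}{12}u_{xxx}=w_y,\qquad u_y=w_x,$$
is the best known example of a system of the form
$$E(u)\equiv P^1(u)u_x+P^2(u)u_y+P^3(u)u_t+\epsilon^2(\dots)+\epsilon^4(\dots)+\dots=0. \tag{1}$$
Here $u$ and $E$ have $m$ components. The term at $\epsilon^{2g}$ is a homogeneous differential polynomial of degree $2g+1$ in the $x,y,t$-derivatives of $u$, with coefficients analytic in $u$. We work over $\mathbb C$.

A *hydrodynamic reduction* of the limit $\epsilon=0$ is a family of solutions
$$u=U(R^1,\dots,R^n),\qquad R^i_y=\mu^i(R)R^i_x,\qquad R^i_t=\lambda^i(R)R^i_x, \tag{2}$$
where the two flows commute, all functions are analytic, and $\partial_iU\ne0$, $\partial_i=\partial/\partial R^i$ [5, 6]. The reduction is *inherited* by (1) if there are formal series
$$u=U+\sum_{d\ge1}\epsilon^dU_d,\qquad R^i_y=\mu^iR^i_x+\sum_{d\ge1}\epsilon^dX^i_d,\qquad R^i_t=\lambda^iR^i_x+\sum_{d\ge1}\epsilon^dY^i_d, \tag{3}$$
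such that the flows commute and $u$ solves (1). The terms $U_d,X_d,Y_d$ must be polynomials of degrees $d,d+1,d+1$ in the $x$-derivatives of $R$, with analytic coefficients. Miura transformations $R\to R+\sum\epsilon^dZ_d$, $\deg Z_d=d$, act on these series.

Ferapontov and Moro [1] computed the first terms of (3) in several examples. For KP they reached the order $\epsilon^6$ when $n=1$ and gave the order $\epsilon^2$ when $n=2$. They conjectured that every integrable system inherits all its reductions. Inheritance was later adopted as a definition of integrability and used for classification [2, 3, 4], mostly with $n=1$. In [2] it was shown that linearly degenerate systems must be excluded, and the problem of relating this definition to the conventional ones was raised.

The all-order results known to us concern particular hierarchies. They include the rational reductions of KP and of the Toda lattice [11, 12], and the KP tau functions that topological recursion produces from local data on a rational curve [13]. Here we treat the general system (1), without assuming a Lax pair, a tau function or a Hamiltonian structure.

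Let $P(p)$, $p=(K,M,\Lambda)$, be the symbol of the linearization of (1) at a constant state $u$, with $\epsilon=1$. Its lowest part is $P_0(p)=P^1K+P^2M+P^3\Lambda$. Write
$$\Delta=\det P=\Delta_0+\Delta_2+\dots,\qquad \deg\Delta_{2g}=m+2g.$$
The projective curve $\Delta_0=0$ is the *dispersion curve*. At a point $\sigma=(1,\mu,\lambda)$ of this curve with $d\Delta_0(\sigma)\neq0$, the matrix $P_0(\sigma)$ has right and left null vectors $\xi$ and $\eta$, unique up to scale. The linear form $d\Delta_0(\sigma)\cdot q$ is then a nonzero multiple of $\eta P_0(q)\xi$. We call such a point a *KdV point* if
$$\partial_\xi\Delta_0(\sigma)\ne0,\qquad \Delta_2(\sigma)\ne0, \tag{4}$$
where $\partial_\xi$ is the derivative with respect to $u$ along $\xi$. These conditions say that the KdV equation for long waves in the direction $\sigma$ has nonzero nonlinearity and nonzero dispersion.

The *characteristic points* $\sigma_i=(1,\mu^i,\lambda^i)$ of (2) lie on the dispersion curve. We call them, and the reduction, *admissible* if they are KdV points, no three are collinear, and none lies on the tangent at another. On a nondegenerate conic, any distinct KdV points are admissible.

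Fix a constant state, say $u=0$, and an irreducible component $C$ of its dispersion curve. Assume that $C$ is not a line and contains a KdV point. We call (1) *resonance-free* if the amplitudes of all resonant interactions of waves with generic directions on $C$ vanish. This is a long-wave version of the integrability condition of Zakharov and Schulman [7]; the precise definition is in Sect. 2.

**Theorem.** *Consider the following properties of the system (1).*

*(a) It is resonance-free.*

*(b) For every $n$, it inherits near $R=0$ every $n$-component reduction with $U(0)=0$ whose characteristic points at $R=0$ are admissible and lie on $C$.*

*(c) For some KdV point $\sigma\in C$, it inherits near $R=0$ every one-component reduction with $U(0)=0$ and $\sigma_1(0)=\sigma$.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). If $\Delta_0$ has no repeated factors, the three properties are equivalent. The deformation in (b) is unique up to Miura transformations. It can be chosen even in $\epsilon$, with all coefficients analytic in one neighbourhood of $R=0$.*

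The idea is that a deformed reduction consists of the solutions whose spectrum lies on $n$ curves of the surface $\Delta=0$. We prove (a) $\Rightarrow$ (b) in Sect. 3 and (c) $\Rightarrow$ (a) in Sect. 4. The implication (b) $\Rightarrow$ (c) is trivial. In Sect. 5 we derive (a) from the existence of a higher symmetry or of multi-soliton solutions. This settles the conjecture for the admissible reductions of all four soliton equations considered in [1]: KP, Toda, BKP and CKP. Throughout we use the symbolic representation of differential polynomials, as in [9, 10].

## 2 Resonance-free systems

Set $\epsilon=1$; it can be restored by counting derivatives. Let $\sigma_1,\dots,\sigma_n\in C$ be admissible. After a linear change of $y$ and $t$, we may assume that the $\mu^i$ are distinct and that $\partial_\Lambda\Delta_0(\sigma_i)\ne0$. Fix a linear form $\ell$ on $\mathbb C^m$ that is nonzero on the null vectors at these points. The *initial form* of a series in $k_1,\dots,k_N$ is its lowest homogeneous part.

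### 2.1 Stokes series

Let $v=(1,z,\lambda(z))$ be a point of $C$. The implicit function theorem gives series
$$p(z,k)=(k,\,kz,\,k\lambda(z)+O(k^3)),\qquad \xi(z,k),$$
odd and even in $k$ respectively, such that $P(p)\xi=0$ and $\ell(\xi)=1$. Their coefficients are rational functions on $C$, regular at the $\sigma_i$.

Take $N$ waves $p_a=p(z_a,k_a)$ with commuting amplitudes $\theta_a$, $\theta_a^2=0$. For $I\subset[N]=\{1,\dots,N\}$ put $\theta_I=\prod_{a\in I}\theta_a$ and $p_I=\sum_{a\in I}p_a=(K_I,M_I,\Lambda_I)$. We omit the index when $I=[N]$.

The *Stokes series* is the solution
$$u=\sum_{I\ne\emptyset}\theta_IV_I\,e^{K_Ix+M_Iy+\Lambda_It},\qquad V_{\{a\}}=\xi(z_a,k_a).$$
If $E_r$ denotes the $r$-linear symbol of $E$, then
$$P(p_I)V_I+\sum_{r\ge2}\ \sum_{\{I_1,\dots,I_r\}}E_r(p_{I_1},\dots,p_{I_r})(V_{I_1},\dots,V_{I_r})=0, \tag{5}$$
where the inner sum is over partitions of $I$. For $|I|\ge2$ the initial form of $\Delta(p_I)$ is $\Delta_0(\sum_Ik_av_a)$. It is nonzero, because the coefficient of $k_a^{m-1}k_b$ is $d\Delta_0(v_a)\cdot v_b$ and $C$ is not a line. Hence (5) determines $V_I$ as a quotient of elements of $F[[k]]=F[[k_1,\dots,k_N]]$, where $F$ is the field of rational functions on $C^N$.

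**Definition.** The system (1) is *resonance-free* if, for every $N$, the components of $V=V_{[N]}$ belong to $F[[k]][(k_1\cdots k_N)^{-1}]$.

The residue of $V$ on the resonant manifold $\Delta(p)=0$ is the amplitude for $N$ waves to produce one more. The decay processes allowed in KP involve waves whose directions differ by $O(k)$, so the definition does not forbid them.

To let directions collide, choose a *type* $c=(c_1,\dots,c_N)$ with $c_a\in\{1,\dots,n\}$. We call $c$ *pure* if all $c_a$ coincide, and *mixed* otherwise. Put
$$O=\mathbb C[[z_1-\mu^{c_1},\dots,z_N-\mu^{c_N}]],\qquad B=O[[k]].$$
Let $B_{(k)}$ be the localization of $B$ at the ideal $(k)=(k_1,\dots,k_N)$. The ring $(\operatorname{Frac}O)[[k]]$ is faithfully flat over both $B_{(k)}$ and $F[[k]]$. So divisibility and coprimality of our series mean the same in these rings, and they are likewise unaffected by extending $F$. In particular, (a) says that $V$ has no poles along prime elements $\delta\in(k)$ of $B$ other than the $k_a$.

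**Lemma 1.** *If $c$ is mixed or $N\geq3$, the coefficients of $\Delta_0(\sum k_av_a)$ have no common factor in $O$. If (a) holds, then in $B$ the $V_I$ have poles only along the $k_a$ and along factors of $\Delta(p_a+p_b)$ with $c_a=c_b$.*

*Proof.* The coefficient $d\Delta_0(v_a)\cdot v_b$ is a unit if $c_a\ne c_b$. In any case it is a nonzero series in $z_a,z_b$ only. A common factor of the coefficients for the pairs $12$, $13$, $23$ is therefore, up to a unit, independent of each variable. This proves the first claim.

A prime factor $\delta\notin(k)$ of $\Delta(p)$ would give the common factor $\delta|_{k=0}$. So in these cases all prime factors of $\Delta(p)$ lie in $(k)$. By (a), only the $k_a$ among them can be poles of $V$. The second claim now follows from (5) by induction. ∎

### 2.2 Curves on the dispersion surface

Choose even series $s^i(k)=\mu^i+s^i_1k^2+s^i_2k^4+\dots$ and set
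$$\gamma_i(k)=p(s^i(k),k)=(k,\omega_i(k),\Omega_i(k)),\qquad \xi_i(k)=\xi(s^i(k),k).$$
We place the waves on these curves, $p_a=\gamma_{c_a}(k_a)$, and work in $A=\mathbb C[[k_1,\dots,k_N]]$ with $N\geq 2$.

For a mixed type, the initial form of $\Delta(p)$ is $\Delta_0(\sum k_a\sigma_{c_a})\ne0$. For a pure type, write $\gamma=k\sigma+k^3\sigma'+\dots$. The equation $\Delta(\gamma)=0$ gives $d\Delta_0(\sigma)\cdot\sigma'=-\Delta_2(\sigma)$. Thus $\sigma'\neq0$, and the initial form of $\Delta(p)$ is
$$\Delta_2(\sigma)\,K^{m-1}\Big(K^3-\sum k_a^3\Big). \tag{6}$$
For a pure pair, $p$ is divisible by $K$ because $\gamma$ is odd. By (6), $\Delta(p)$ is then a unit times $k_1k_2K^m$.

Let $S$ be the set of the primes $k_a$, together with the primes $k_a+k_b$ for which $c_a=c_b$. Lemma 1 gives:
$$\text{under (a), the restrictions of the } V_I \text{ to the curves have poles only along } S. \tag{7}$$

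Modulo a prime $\pi\in S$, one or two waves drop out of the sum $p$. So $\pi$ divides $\Delta(p)$ only if at most one wave remains. Up to renumbering there are two cases.

**Case 1.** $N=2$, the type is pure and $\pi=K$. Then $P(p)/\pi$ is invertible over the local ring $A_\pi$.

**Case 2.** $N=2$ and $\pi=k_1$, or $N=3$ and $\pi=k_1+k_2$. Then $\pi\nmid K$ and $p\equiv\gamma_l(K)\pmod\pi$, where $l=c_N$. The initial forms above show that $\pi$ divides $\Delta(p)$ exactly once; for a mixed type this uses the tangent condition.

## 3 Deformations of hydrodynamic reductions

We first construct reductions as power series in $R$. We then match them with a given hydrodynamic reduction and show that their coefficients are analytic.

### 3.1 Reductions generated by curves

A *formal reduction* is a triple $u=U$, $R_y=X$, $R_t=Y$ of formal series in $R$ and its $x$-derivatives, without constant terms, such that
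$$E(U)=0,\qquad D_tX-D_yY=0. \tag{8}$$
We require an even number of derivatives in each monomial of $U$, and an odd number in each monomial of $X$ and $Y$. The *symbol of type $c$* of a series is the coefficient of $\theta_1\cdots\theta_Ne^{Kx}$ after the substitution $R^j=\sum_{c_a=j}\theta_ae^{k_ax}$. It belongs to $A$.

**Proposition 1.** *Assume (a). For any curves $\gamma_1,\dots,\gamma_n$ as in Sect. 2.2 there is a formal reduction with the linear part*
$$U=\sum\xi_j(\partial_x)R^j,\qquad X^j=\omega_j(\partial_x)R^j,\qquad Y^j=\Omega_j(\partial_x)R^j,$$
*such that $X^j=Y^j=0$ whenever $R^j\equiv0$. Its restrictions to the coordinate axes can be any prescribed one-component formal reductions with these linear parts.*

*Proof.* Suppose the terms of degree less than $N$ in $R$ are chosen so that (8) holds in these degrees. To evaluate $E(U)$ we order derivatives as $D_x^aD_y^bD_t^c$.

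Fix a type $c$ of length $N$. Only the components $j$ occurring in $c$ are involved; let $q$ be their number. Let $(e,f)\in A^m\oplus A^q$ be the symbol of the left-hand sides of (8). Put
$$\alpha_j=M-\omega_j(K),\qquad \beta_j=\Lambda-\Omega_j(K).$$
Taking divided differences of $P$, first in $\Lambda$ and then in $M$, we write
$$P(p)\xi_j(K)=\alpha_jQ_j+\beta_jQ_j'.$$
Note also that $\Delta(p)\in(\alpha_j,\beta_j)$. Adding terms of degree $N$ with symbols $(\hat U,\hat X,\hat Y)$ changes $(e,f)$ by
$$\Phi(\hat U,\hat X,\hat Y)=\Big(P(p)\hat U+\sum_j(Q_j\hat X^j+Q'_j\hat Y^j),\ \ \beta_j\hat X^j-\alpha_j\hat Y^j\Big).$$
It suffices to show that $(e,f)\in\operatorname{Im}\Phi$. A preimage can then be averaged over the permutations preserving $c$ and over $k\to-k$, which gives it the required symmetry and parity. For pure types we may use the prescribed terms instead.

*Step 1: it suffices to solve over $A_\pi$ for every prime element $\pi$.* Changes of the variables $R$ give the map
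$$\Psi(Z)=\Big(\sum_j\xi_j(K)Z^j,\ -\alpha_jZ^j,\ -\beta_jZ^j\Big),\qquad \Phi\Psi=0.$$
We claim that $\Psi$ is injective modulo every prime ideal $\mathfrak p$ of height at most two.

If $q\le2$, this holds because the vectors $\xi_j(0)$ are independent. Indeed, if two of them were proportional, $\Delta_0$ would vanish on the line through the two characteristic points.

If $q\ge3$, the linear parts of $K,M,\Lambda$ are independent, so $\mathfrak p$ does not contain all three. For $i\neq j$, the difference $\alpha_i-\alpha_j$ is a unit times $K$. Hence at most one pair $(\alpha_j,\beta_j)$ vanishes modulo $\mathfrak p$. Since $\xi_j(0)\ne0$, the claim follows.

Thus $T=\operatorname{Coker}\Psi$ has projective dimension at most one and is free at primes of height at most two. At all other primes it has depth at least two. Consequently $T$ is torsion-free and $T=\bigcap_\pi T_\pi$.

Since $\Delta(p)\ne0$, the map $T\to A^{m+q}$ induced by $\Phi$ is surjective over $\operatorname{Frac}A$. Comparing ranks, it is bijective there. The unique preimage of $(e,f)$ therefore lies in $T$ as soon as it lies in every $T_\pi$.

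*Step 2: $\pi\notin S$.* We seek a solution $R=\sum\theta_IR_Ie^{K_Ix+M_Iy+\Lambda_It}$ of the two flows with $R^j_{\{a\}}=\delta^j_{c_a}$. The equations are
$$\alpha_{j,I}R_I^j=G_I^j,\qquad \beta_{j,I}R_I^j=G_I'^j, \tag{9}$$
where the right-hand sides involve only smaller subsets. For $I\ne[N]$ they are consistent, because the flows commute in degree $|I|$. They have a unique solution in $\operatorname{Frac}A$, because $\Delta(p_I)\ne0$. For these $I$, the coefficients of $U(R)$ satisfy (5) and so equal $V_I$.

We show by induction that $R_I$ is regular at $\pi$. A pole of $R^j_I$ requires $\pi$ to divide both $\alpha_{j,I}$ and $\beta_{j,I}$. If this happens for two values of $j$, then $\pi=K_I$ and $\pi$ divides $p_I$. The linear and cubic parts of $p_I$ then force $I$ to be a pure pair, so $\pi\in S$, which is excluded. If exactly one $R^j_I$ has a pole, then so does
$$V_I=\sum_j\xi_j(K_I)R_I^j+\text{regular terms},$$
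contrary to (7).

Now put $R_{[N]}=0$, and let $W$ be the top coefficient of $U(R)$. The residuals $X-R_y$ and $Y-R_t$ have only top coefficients, $G$ and $G'$. By (5), the top coefficient of $E(U(R))$ is $P(p)(W-V)$. By the chain rule it also equals $e-\sum(Q_jG^j+Q_j'G'^j)$. In the same way, $R_{yt}=R_{ty}$ gives $f^j=\beta_jG^j-\alpha_jG'^j$. Hence
$$(e,f)=\Phi(W-V,G,G'),$$
and all three arguments are regular at $\pi$.

*Step 3: $\pi\in S$.* If $\pi\nmid\Delta(p)$, then $\Phi$ is surjective over $A_\pi$. It remains to treat the two cases of Sect. 2.2.

In Case 1 we have $f=0$. The symbol $e$ is odd and symmetric in $k_1,k_2$, so it is divisible by $K$. Therefore $e\in P(p)A_\pi^m$.

In Case 2 we first check that $\pi$ divides $f^l$. For $N=2$ we have $f=0$. For $N=3$, $f^l$ is a sum of terms $X'Y''-Y'X''$. Here $(X'',Y'')$ are the quadratic symbols that join two of the waves into a component $j$, and $(X',Y')$ join the result with the remaining wave into the component $l$.

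If the first two waves are $1$ and $2$, then $X''$ and $Y''$ are odd and symmetric, hence divisible by $\pi$. If they are $1$ and $3$, commutativity in degree two makes $(0,X'',Y'')$ and $(0,X',Y')$ proportional, respectively, to
$$\gamma_{c_1}(k_1)+\gamma_l(k_3)-\gamma_j(k_1+k_3)\quad\text{and}\quad \gamma_j(k_1+k_3)+\gamma_{c_1}(k_2)-\gamma_l(K).$$
Modulo $\pi$ these vectors are opposite, and they are nonzero since $\Delta(p_1+p_3)\neq0$. So $X'Y''-Y'X''\equiv0$. The waves $2$ and $3$ are treated in the same way.

Over $A_\pi$, the $\alpha_j$ with $j\ne l$ are units. Moreover $(\alpha_l,\beta_l)=(\pi)$, since this ideal contains $\Delta(p)$. So we can remove $f$ by subtracting an element of $\operatorname{Im}\Phi$.

The cokernel of $P(p)$ over $A_\pi$ has length one. It is generated by $P(p)\xi_l/\pi$, which is not in the image because $\xi_l/\pi$ is not regular. Finally, $(P(p)\xi_l/\pi,\,0)$ is the image under $\Phi$ of $(\hat X^l,\hat Y^l)=(\alpha_l,\beta_l)/\pi$. Hence $e$ can be removed as well. ∎

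### 3.2 One-component reductions

In this subsection and the next we do not assume (a). Fix a KdV point $\sigma=(1,\mu,\lambda)$. A change of variable brings any one-component formal reduction through $\sigma$ to the form $\ell(U)=R$, without changing its curve. Two series are then attached to it: the series $s(k)=\mu+\sum s_gk^{2g}$ defining the curve, and the speed $\mu(R)=\mu+\sum\mu_gR^g$ of the dispersionless limit.

Give $\partial_x^jR$ the weight $j+2$. Let $U^{[g]}$ be the part of $U$ of weight $2g+2$, and let $X^{[g]},Y^{[g]}$ be the parts of $X,Y$ of weight $2g+3$.

**Lemma 2.** *The coefficients of $U^{[g]},X^{[g]},Y^{[g]}$ are polynomials in $s_1,\dots,s_g$, the same for all such reductions. Moreover,*
$$\mu_g=\varkappa_gs_g+(\text{a polynomial in }s_1,\dots,s_{g-1}),\qquad \varkappa_g\ne0. \tag{10}$$

*Proof.* Let $\lambda'$ be the slope of $C$ at $\sigma$, and put $H=Y-\lambda'X-(\lambda-\lambda'\mu)R_x$. For $g\ge 1$, the equation $E(U)=0$ in weight $2g+3$ expresses
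$$P_0(\sigma)D_xU^{[g]}+P^2\xi X^{[g]}+P^3\xi Y^{[g]}$$
through terms of index less than $g$. Applying $\eta$ determines $H^{[g]}$ from those terms. Since $\ell(U^{[g]})=0$, the same equation determines $U^{[g]}$ once $X^{[g]}$ is known.

Differentiating the dispersion relation gives
$$H^{[1]}=\kappa_1R_{xxx}+\kappa_2RR_x,\qquad \kappa_1=-\frac{\Delta_2(\sigma)}{\partial_\Lambda\Delta_0(\sigma)},\qquad \kappa_2=-\frac{\partial_\xi\Delta_0(\sigma)}{\partial_\Lambda\Delta_0(\sigma)}.$$
Both constants are nonzero by (4). Commutativity of $X$ and $H$ reads
$$[X^{[g]},H^{[1]}]=-\sum_{1\le h<g}[X^{[h]},H^{[g+1-h]}]. \tag{11}$$

The homogeneous equation describes symmetries of KdV. A symmetry without a linear term vanishes, because its lowest symbol is annihilated by $K^3-\sum k_a^3$. The Lenard operator $\kappa_1D_x^2+\frac23\kappa_2R+\frac13\kappa_2R_xD_x^{-1}$ produces the symmetry
$$\partial_x^{2g+1}R+\dots+\varkappa_gR^gR_x,\qquad \varkappa_g=\Big(\frac{\kappa_2}{\kappa_1}\Big)^g\prod_{h=1}^g\frac{2h+1}{3h}.$$
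So $X^{[g]}$ is $s_g$ times this flow plus a fixed linear function of the right-hand side of (11). Both claims follow by induction. ∎

For KP we get $\varkappa_1=12$ and $\varkappa_2=120$. This agrees with the values $s_1=\mu'/12$ and $s_2=(3\mu''-\mu'^3)/720$ found in [1].

### 3.3 A normal form

Let $\Phi_0,\Psi_0$ be the dispersionless versions of $\Phi,\Psi$, taken with all $n$ components. They are obtained by setting $P=P_0$ and $\gamma_j=k\sigma_j$, so that $Q_j=P^2\xi_j$ and $Q_j'=P^3\xi_j$. We have
$$\ker\Phi_0=\operatorname{Im}\Psi_0\quad\text{on polynomial symbols of mixed type.} \tag{12}$$
Indeed, $K$ and $M$ are then independent. As in Step 1, $\Psi_0$ is injective modulo every prime element, so its cokernel is torsion-free. On this cokernel $\Phi_0$ is generically bijective, hence injective.

**Lemma 3.** *Let (2) be admissible, with distinct $\mu^i$, on a polydisc centred at $R=0$. Every deformation (3) with coefficients in $\mathbb C[[R]]$ is Miura equivalent to a normal form that depends only on (2). The normal form is even in $\epsilon$, and its coefficients are analytic on the polydisc. If the original coefficients are analytic, so is the Miura transformation.*

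*Proof.* At the order $\epsilon^d$, the triple $\Theta=(U_d,X_d,Y_d)$ satisfies a linear equation whose right-hand side is built from lower orders. Write $\Theta=\sum_N\Theta_N$, where the monomials of $\Theta_N$ contain $N$ differentiated factors. The symbols of $\Theta_N$ are divisible by $k_1\cdots k_N$ and have coefficients depending on $R$.

The linear operator is the sum of $\Phi_0$, evaluated at the point $R$ with $\xi_j=\partial_jU$, and of terms that raise $N$. A Miura transformation of order $\epsilon^d$ adds $\Psi_0(Z)$ and terms that raise $N$.

A pointwise injective holomorphic matrix on a polydisc has a holomorphic left inverse, by Cartan's theorem B. Let $\Pi$ be such an inverse of $\Psi_0$, for given $d$ and $N$. We normalize successively so that $\Pi\Theta_N=0$.

It suffices to show that $\Theta_N$ then satisfies a pointwise injective linear *algebraic* system with known right-hand side. Here "known" means a linear differential expression, with analytic coefficients, in the original right-hand side and in $\Theta_1,\dots,\Theta_{N-1}$. Uniqueness and analyticity follow by induction. So does the vanishing of the odd orders, whose right-hand sides are zero.

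We know $\Pi\Theta_N$ and $\Phi_0\Theta_N$. To get further equations, consider the linearized commutator
$$(D_t-\lambda^jD_x)X_d^j-(D_y-\mu^jD_x)Y_d^j+R^j_x\sum_l(\partial_l\mu^j\,Y_d^l-\partial_l\lambda^j\,X_d^l). \tag{13}$$
Fix $i$, and keep only the monomials in $r_s=\partial_x^sR^i$, $s\geq1$. Put
$$\partial=\sum_{s\ge1}r_{s+1}\frac{\partial}{\partial r_s},\qquad L_0=\sum_{s\ge1}\big(D_x^s(r_0r_1)-r_0r_{s+1}\big)\frac{\partial}{\partial r_s},\qquad L=L_0-r_1.$$
Then $D_x=\partial+r_1\partial_i$. Up to terms raising $N$ by at least two, $D_t=\lambda^iD_x+(\partial_i\lambda^i)L_0$, and similarly for $D_y$.

Let $x^j,y^j$ be the retained parts of $X_d^j,Y_d^j$ with $N$ factors, and set
$$b^j=(\lambda^i-\lambda^j)x^j-(\mu^i-\mu^j)y^j,\qquad h^j=\partial_i\lambda^i\,x^j-\partial_i\mu^i\,y^j.$$
The part of (13) with $N$ factors is $\partial b^j$, so $b^j$ is known. Commutativity of (2) means that $\partial_l\sigma_j$ is proportional to $\sigma_l-\sigma_j$ for $l\ne j$ [15]. Using this, the part of (13) with $N+1$ factors is the sum of $Lh^j$, known terms, terms linear in the $b^l$ and $\partial_ib^j$, and, if $j\ne i$, an element of $\operatorname{Im}\partial$. Hence
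$$Lh^i,\qquad Lh^j \bmod \operatorname{Im}\partial\quad(j\ne i) \tag{14}$$
are known.

We need two familiar properties of the Hopf equation (cf. [14]). The part of $L_0$ that raises the degree in $r_1$ is
$$r_1\Big(r_1\frac{\partial}{\partial r_1}+\sum_{s\ge2}(s+1)r_s\frac{\partial}{\partial r_s}\Big).$$
So $L_0$ is injective in positive differential degree, and $L$ is injective in degree at least two. Next, suppose $Lh\in\operatorname{Im}\partial$ with $\deg h\geq2$. Then $h$ is a conserved density of $r_t=rr_x$, so its variational derivative $\psi$ satisfies $D_t\psi=rD_x\psi$, that is, $L_0\psi=0$. Hence $\psi=0$ and $h\in\operatorname{Im}\partial$.

To prove injectivity, suppose that $\Pi\Theta_N$, $\Phi_0\Theta_N$ and the expressions (14) vanish at a point. The mixed part of $\Theta_N$ lies in $\operatorname{Im}\Psi_0$, by (12) applied after division by $k_1\cdots k_N$.

For the pure part of type $i$ we have $h^i=0$, and $h^j\in\operatorname{Im}\partial$ for $j\neq i$. Since $b^j=0$, we can write $(0,x^j,y^j)=(\sigma_i-\sigma_j)\zeta^j$ for $j\ne i$. The first component of $\Phi_0$ becomes
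$$P_0(\sigma_i)\Big(\partial\hat U+\sum_{j\ne i}\xi_j\zeta^j\Big)+P^2\xi_ix^i+P^3\xi_iy^i=0. \tag{15}$$
Applying $\eta_i$, we see that $(0,x^i,y^i)$ is annihilated by $d\Delta_0(\sigma_i)$. Since $h^i=0$, this vector is also proportional to $\partial_i\sigma_i$. But $d\Delta_0\cdot\partial_i\sigma_i=-\partial_{\xi_i}\Delta_0\ne0$, so $x^i=y^i=0$.

For $j\ne i$ we have $h^j=\pm\det(\sigma_i,\partial_i\sigma_i,\sigma_j)\zeta^j$. No three characteristic points are collinear, so this determinant vanishes for at most one $j$. Thus all $\zeta^j$ but possibly one lie in $\operatorname{Im}\partial$. The remaining one does too, because the bracket in (15) is proportional to $\xi_i$, and $\xi_i,\xi_j$ are independent.

Writing $\zeta^j=-\partial Z^j$, we obtain $\hat U=\sum_{j\neq i}\xi_jZ^j+\xi_iZ^i$ for some $Z^i$. So $\Theta_N\in\operatorname{Im}\Psi_0$, and $\Pi\Theta_N=0$ gives $\Theta_N=0$. ∎

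### 3.4 Multi-component reductions

We now prove (a) $\Rightarrow$ (b). Let (2) be given. Its coordinate axes are one-component reductions. Reparametrize the $R^i$ so that $\ell(U)=R^i$ on the $i$-th axis. The restriction of (2) to this axis is then determined by the function $\mu^i$, through the dispersion relation and the ordinary differential equation $U'=\xi$.

By Proposition 1 with $n=1$, every curve through $\sigma_i$ generates a one-component formal reduction. By (10), we can choose the curve so that the dispersionless limit is the Taylor series of the $i$-th axis of (2). Proposition 1 assembles these into an $n$-component formal reduction. Its dispersionless limit has the same pure terms as (2).

Suppose this limit agrees with (2) in degrees less than $N$ in $R$. The difference in degree $N$ is mixed and lies in $\ker\Phi_0$. By (12) it equals $\Psi_0(Z)$, and by homogeneity the symbols $Z$ are constants. So it is removed by a point transformation $R\to R+Z(R)$ with $Z$ vanishing on the axes. Such a transformation leaves the pure terms unchanged.

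In the limit $N\to\infty$ we obtain a deformation of (2) with coefficients in $\mathbb C[[R]]$. Lemma 3 makes them analytic, and also gives the last two assertions of the Theorem. ∎

**Remark.** The construction also shows that (a) forces the dispersionless limit to be formally integrable in the sense of [6]. Let $r_1,\dots,r_n$ be the common eigenvector fields of the two commuting hydrodynamic flows obtained from Proposition 1, and let $[r_i,r_j]=\sum c_{ij}^lr_l$. For distinct $i,j,l$, commutativity gives $c^l_{ij}\det(\sigma_i,\sigma_j,\sigma_l)=0$, so $c_{ij}^l=0$. By the Frobenius theorem the flows have Riemann invariants. Thus formal reductions (2) exist with arbitrarily prescribed speeds $\mu^i$ on the $n$ axes.

## 4 Reconstruction of integrability from one-component reductions

In this section $\Delta_0$ has no repeated factors. We return to waves with generic directions, and first show that the case $N=2$ of the Definition follows from the others.

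**Lemma 4.** *Suppose that, for every $N\ge3$, the coefficient $V$ has no pole along any prime factor of $\Delta(p)$ in $F[[k]]$. Then (1) is resonance-free.*

*Proof.* By (5) and induction, it suffices to treat $V_{12}$. We do so by adding a third wave and letting its wavenumber tend to zero.

A generic secant of $C$ is a generic line, so it meets the dispersion curve transversally. After an algebraic extension of the coefficients, Hensel's lemma splits $\Delta(p_{12})$ into $m$ primes with distinct linear initial forms. Two of them are $k_1$ and $k_2$. Suppose $V_{12}$ has a pole along another one, $\pi=k_2-\kappa k_1+\dots$, and let $\zeta\neq0$ be the residue. Modulo $\pi$, the matrix $P(p_{12})$ has corank one and kernel spanned by $\zeta$. The point $v'=v_1+\kappa v_2$ is a third intersection point, and $d\Delta_0(v')\cdot v_1\ne0$.

Work in the local ring of the prime ideal $(\pi,k_3)$. There $\Delta(p_{a3})$ is a unit times $k_3$ for $a=1,2$. Write $\xi_3=\xi(z_3,0)$, and note that $E_2(p,0)(\,\cdot\,,\xi_3)=\partial_{\xi_3}P(p)$. Then (5) gives
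$$V_{a3}=\frac{\chi_aV_a}{k_3}+\text{regular terms},\qquad \chi_a=-\frac{\partial_{\xi_3}\Delta(p_a)}{d\Delta(p_a)\cdot v_3}.$$
By the hypothesis and (5), $\pi k_3V_{123}$ is regular. So
$$V_{123}=W_{-1}k_3^{-1}+W_0+\dots,$$
where $W_0$ has at most a simple pole along $\pi$.

At the order $k_3^{-1}$, Eq. (5) gives $W_{-1}=(\chi_1+\chi_2)V_{12}$. At the order $k_3^0$, it says that
$$P(p_{12})W_0+\big[(\chi_1+\chi_2)\,dP(p_{12})\cdot v_3+\partial_{\xi_3}P(p_{12})\big]V_{12}$$
is regular at $\pi$. Take the residue and apply the left null vector of $P(p_{12})$. Jacobi's formula for the derivative of a determinant gives
$$(\chi_1+\chi_2)\,d\Delta(p_{12})\cdot v_3+\partial_{\xi_3}\Delta(p_{12})\equiv0\pmod\pi.$$
The coefficient of $k_1^m$ is the identity
$$\Big(\frac{\partial_{\xi_3}\Delta_0(v_1)}{d\Delta_0(v_1)\cdot v_3}+\kappa\,\frac{\partial_{\xi_3}\Delta_0(v_2)}{d\Delta_0(v_2)\cdot v_3}\Big)\,d\Delta_0(v')\cdot v_3=\partial_{\xi_3}\Delta_0(v')$$
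between rational functions of $v_3\in C$.

Let $v_3\to v_1$. The first fraction has a pole, since the generic point $v_1$ satisfies (4). The second fraction and the right-hand side stay finite, and $d\Delta_0(v')\cdot v_1\ne0$. This is a contradiction. ∎

*Proof of (c) $\Rightarrow$ (a).* One-component hydrodynamic reductions through $\sigma$ exist for every polynomial $\mu(R)$ with $\mu(0)=\mu$. By (c) and Lemma 3, they have even deformations. By (10), any finite set of the coefficients $s_g$ then takes arbitrary values. So the universal polynomials of Lemma 2 satisfy (8) identically in $s_1,s_2,\dots$.

Fix $N\ge3$. Regard $s_1,\dots,s_N$ as variables and set the other $s_g$ equal to zero. We obtain a formal reduction with coefficients in $\mathbb C[s_1,\dots,s_N]$. Take $B$ of pure type at $\sigma$, and define
$$\iota:B\to B'=\mathbb C[[s_1,\dots,s_N,k_1,\dots,k_N]],\qquad z_a\mapsto\mu+\sum_{g=1}^Ns_gk_a^{2g}.$$
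The Jacobian of this substitution is $J=\pm\prod k_a^2\prod_{a<b}(k_a^2-k_b^2)$.

Let $\delta$ be a prime factor of $\Delta(p)$ in $B$, of order $e$ in $k$. We claim that the initial form of $\iota(\delta)$ is divisible by $K$.

Each irreducible factor of $\Delta_0$, evaluated at $\sum k_av_a$, is prime in $O[k]$. Indeed, it is irreducible over $\operatorname{Frac}O$ because $v_1,v_2,v_3$ are independent, and it is primitive by Lemma 1. So the initial form of $\delta$ is a unit times a product of such factors.

If the equation of $C$ is not among them, none of them vanishes at $\sigma$. The initial form of $\iota(\delta)$ is then a nonzero multiple of $K^e$. For the one remaining $\delta$, comparison with (6) gives the initial form $\mathrm{const}\cdot K^{e-1}(K^3-\sum k_a^3)$, with $e\ge\deg C\geq2$. This proves the claim.

Choose a prime factor $\pi$ of $\iota(\delta)$ in $B'$ whose initial form is divisible by $K$. Since $N\geq3$, we have $\pi\nmid J$.

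Let $\mathfrak q=\iota^{-1}(\pi B')$. For $f\in\mathfrak q$, the gradient of $\iota(f)$ is proportional to that of $\pi$, modulo $\pi$. Since $\pi\nmid J$, the gradients of the elements of $\mathfrak q$ have rank at most one modulo $\mathfrak q$. By the Jacobian criterion for power series rings over $\mathbb C$, this rank equals the height of $\mathfrak q$ [16, §30]. Hence $\mathfrak q=(\delta)$. It follows that a pole of $V$ along $\delta$ would give a pole of $\iota(V)$ along $\pi$.

On the other hand, $\iota(V)$ is the top coefficient of $U(R)$, where $R$ is found from (9). These equations are now consistent for all $I$. To solve them we need only divide by the series $\beta_I-\lambda'\alpha_I$, whose initial forms are $\kappa_1(\sum_Ik_a^3-K_I^3)$. For $N\ge3$ none of these forms is divisible by $K$. So $\iota(V)$ is regular at $\pi$, and $V$ has no pole along $\delta$. Lemma 4 completes the proof of the Theorem. ∎

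## 5 Examples

### 5.1 Systems with a higher symmetry

Higher symmetries in $2+1$ dimensions are nonlocal [8]. By a *symmetry* we mean a formal series $G(u)$, $G(0)=0$, that solves the linearization of (1) on every Stokes series. Its symbols are power series in the wave vectors, divided by products of the sums $K_I$. In other words, $G$ may involve $\partial_x^{-1}$.

On the surface $\Delta=0$, the linear symbol $G_1$ satisfies $G_1(p)\xi=\nu(p)\xi$. We call $G$ a *higher* symmetry if $\nu$ is not a linear form in $p$. This excludes translations. The following argument adapts that of Zakharov and Schulman [7].

**Proposition 2.** *If $\Delta_0$ is irreducible and (1) has a higher symmetry, then (1) is resonance-free.*

*Proof.* Let $N\ge3$. The series $\delta=\Delta(p)$ is prime in $F[[k]]$, since its initial form is. The coefficients $V_I$ with $I\neq[N]$ are regular at $\delta$.

The series $G(u)$ and $\sum_a\nu(p_a)\theta_a\,\partial u/\partial\theta_a$ solve the same linearized equation and have the same linear terms, so they coincide. Therefore $(G_1(p)-\sum\nu(p_a))V$ is regular at $\delta$. If $V$ has a pole along $\delta$, we get $\nu(p)\equiv\sum\nu(p_a)\pmod\delta$.

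After subtracting a linear form, we may assume that the initial form $\nu_0$ of $\nu$ is not linear. It is a nonzero rational function on the cone $\Delta_0=0$, homogeneous of some degree $r$. The associated graded rings of $\mathbb C[[p]]/(\Delta)$ and $F[[k]]/(\delta)$ are domains, and the first embeds in the second through each of $p,p_1,\dots,p_N$. So we may pass to initial forms:
$$\nu_0(q_0)=\sum_{a=1}^N\nu_0(q_a)$$
on the irreducible variety of points of the cone with $q_0=q_1+\dots+q_N$.

By Lagrange's multiplier rule, at a generic point there is a covector $\phi$ with $d\nu_0=\phi$ on each tangent plane $T_a$ of the cone at $q_a$. The points $q_1,q_2$ and the direction of $q_3$ can be varied independently, and $\phi$ is determined by $q_1,q_2$.

If $r=1$, Euler's identity gives $\nu_0(q_3)=\phi(q_3)$. Then $\nu_0$ is linear, a contradiction.

If $r\ne1$, we use that $d\nu_0(q_1)=d\nu_0(q_2)$ on $T_1\cap T_2$. Rescaling $q_1$ shows that both sides vanish. Varying $q_2$ then gives $d\nu_0(q_1)=0$. So $\nu_0$ is constant, and additivity makes it zero, again a contradiction.

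Thus $V$ has no pole along $\delta$, and Lemma 4 applies. ∎

### 5.2 KP, Toda, BKP and CKP equations

A shift of the argument of $w$ by $\epsilon/2$ brings the Toda lattice of [1] to the even form
$$\epsilon u_y=u\,\big(w(x+\tfrac\epsilon2)-w(x-\tfrac\epsilon2)\big),\qquad \epsilon w_t=u(x+\tfrac\epsilon2)-u(x-\tfrac\epsilon2).$$
The BKP ($\kappa=1$) and CKP ($\kappa=5/2$) equations [19] are $u_y=w_x$ together with
$$u_t-5(u^2+w)u_x-5uw_x+5w_y+\epsilon^2(uu_{xxx}+w_{xxx}+\kappa u_xu_{xx})-\tfrac{\epsilon^4}{25}u_{xxxxx}=0.$$
Up to sign, the determinants are as follows. All dispersion curves are nondegenerate conics; for Toda we assume $u\neq0$.

| System | $\Delta_0$ | $\Delta_2$ | KdV points $(1,\mu,\lambda)$ |
|---|---|---|---|
| KP | $K\Lambda-uK^2-M^2$ | $-K^4/12$ | all |
| Toda | $M\Lambda-uK^2$ | $-uK^4/12$ | all |
| BKP, CKP | $K\Lambda-5(u^2+w)K^2-5uKM+5M^2$ | $K^3(uK+M)$ | $\mu+u\ne0$ |

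In each case all constant states are equivalent under affine changes of $(u,w)$ combined with linear changes of $(x,y,t)$. For BKP and CKP one uses $u\to u+c$, $w\to w-cu+c'$, $\partial_y\to\partial_y-c\partial_x$, and a corresponding change of $\partial_t$. So it is enough to consider the standard background.

On that background the multi-soliton solutions are classical [17, 18]. The fields are power series in derivatives and shifts of $\log\tau$, where
$$\tau=\sum_I\theta_I\,e^{K_Ix+M_Iy+\Lambda_It}\prod_{a<b\in I}A_{ab}.$$
The soliton parameters are $\rho_a^\pm=\rho_a\pm k_a/2$ up to scale, or $\rho_a^\pm=\rho_ae^{\pm k_a/2}$ for Toda. Here $\rho_a$ is a series in $k_a$ whose coefficients are algebraic in $z_a$, with nonconstant leading term.

For KP and Toda,
$$A_{ab}=\frac{(\rho_a^+-\rho_b^+)(\rho_a^--\rho_b^-)}{(\rho_a^+-\rho_b^-)(\rho_a^--\rho_b^+)}.$$
For BKP, this is multiplied by the same expression with $(\rho_b^+,\rho_b^-)$ replaced by $(-\rho_b^-,-\rho_b^+)$. For CKP one uses the KP formula, attaching each amplitude $\theta_a$ to both solitons $(\rho_a^+,\rho_a^-)$ and $(-\rho_a^-,-\rho_a^+)$.

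Since $\theta_a^2=0$, every denominator has the form $\rho_a\pm\rho_b+O(k)$ with $a\ne b$. It is therefore a unit in $\overline F[[k]]$. Normalizing the linear terms divides $\theta_a$ by a nonzero series in $k_a$, which creates poles only at $k_a=0$. So all four systems are resonance-free. The same argument applies to any Hirota formula whose phase shifts are regular at $k=0$ for generic directions.

**Corollary.** *For every $n$, the KP equation and the Toda lattice inherit, locally and to all orders, every $n$-component hydrodynamic reduction with distinct characteristic points. The BKP and CKP equations both inherit every such reduction of their common dispersionless limit for which $\mu^i+u\neq0$ for all $i$.*

## 6 Concluding remarks

**1.** Conditions like (4) are necessary. The linear system $u_t=w_y+\epsilon^2u_{xxx}$, $w_x=u_y$ is resonance-free, but does not inherit generic reductions [2]. The same paper gives a perturbation of dKP without linear dispersion that inherits all one-component reductions but not the multi-component ones.

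**2.** The Theorem explains why one-component reductions have sufficed in the classification of equations with nonzero linear dispersion. However, property (c) involves all orders in $\epsilon$. We do not know whether a fixed finite order is enough for systems of a given differential order.

**3.** The expansions in $\epsilon$ are formal. We have not treated systems with odd powers of $\epsilon$ that cannot be transformed away, or reductions at non-admissible points. Nor have we addressed the second conjecture of [1], that every integrable dispersionless system has a dispersive counterpart.

## References

[1] E.V. Ferapontov and A. Moro, Dispersive deformations of hydrodynamic reductions of (2+1)D dispersionless integrable systems, J. Phys. A 42 (2009) 035211; arXiv:0807.2409.

[2] E.V. Ferapontov, A. Moro and V.S. Novikov, Integrable equations in 2+1 dimensions: deformations of dispersionless limits, J. Phys. A 42 (2009) 345205; arXiv:0903.3586.

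[3] V.S. Novikov and E.V. Ferapontov, On the classification of scalar evolutionary integrable equations in 2+1 dimensions, arXiv:1011.2145.

[4] E.V. Ferapontov, V.S. Novikov and N.M. Stoilov, Dispersive deformations of Hamiltonian systems of hydrodynamic type in 2+1 dimensions, arXiv:1108.4365.

[5] J. Gibbons and S.P. Tsarev, Reductions of the Benney equations, Phys. Lett. A 211 (1996) 19–24.

[6] E.V. Ferapontov and K.R. Khusnutdinova, On the integrability of (2+1)-dimensional quasilinear systems, Comm. Math. Phys. 248 (2004) 187–206.

[7] V.E. Zakharov and E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283–320.

[8] A.V. Mikhailov and R.I. Yamilov, Towards classification of (2+1)-dimensional integrable equations. Integrability conditions I, J. Phys. A 31 (1998) 6707–6715.

[9] A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002) 4775–4790.

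[10] J.A. Sanders and J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410–434.

[11] I.M. Krichever, Linear operators with self-consistent coefficients and rational reductions of KP hierarchy, Physica D 87 (1995) 14–19.

[12] A. Brini, G. Carlet, S. Romano and P. Rossi, Rational reductions of the 2D-Toda hierarchy and mirror symmetry, arXiv:1401.5725.

[13] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, Any topological recursion on a rational spectral curve is KP integrable, Comm. Math. Phys. 407 (2026) 69; arXiv:2406.07391.

[14] S.-Q. Liu and Y. Zhang, On quasi-triviality and integrability of a class of scalar evolutionary PDEs, J. Geom. Phys. 57 (2006) 101–119.

[15] S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991) 397–419.

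[16] H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

[17] E. Date, M. Jimbo, M. Kashiwara and T. Miwa, KP hierarchies of orthogonal and symplectic type, J. Phys. Soc. Japan 50 (1981) 3813–3818.

[18] R. Hirota, The Direct Method in Soliton Theory, Cambridge University Press, 2004.

[19] B.G. Konopelchenko and V.G. Dubrovsky, Some new integrable nonlinear evolution equations in 2+1 dimensions, Phys. Lett. A 102 (1984) 15–17.
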